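# Exact seven-phase Anderson-localization landscape with pinned mobility edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extended, critical and localized states combine into seven localization phases, all recently observed in a Floquet photonic lattice. Existing seven-phase diagrams rest on finite-size scaling or renormalization-group criteria. We construct nearest-neighbor Floquet lattices for which the landscape can be proved, without a weak-driving approximation. For every Diophantine frequency and almost every offset, the three sectors are purely absolutely continuous, purely singular continuous and exponentially localized. The mobility edges can be pinned at any prescribed quasienergies, and the spectrum accumulates at each edge from both sides. The number of states in each sector then has a closed form that is independent of the coupling strength. This yields exact phase boundaries and an exact onset law for critical states. We also prove that two limits of the measurable intensity distribution determine the weights of all three sectors in any initial state.

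**Introduction.** A quasiperiodic lattice can carry extended ($E$), critical ($C$) and localized ($L$) states, separated by mobility edges (MEs). Their nonempty combinations form seven phases, a classification proposed by Zhou *et al.* [1]. Qin *et al.* [2] observed all seven in a Floquet lattice with inhomogeneously distributed hopping zeros (IDZs), and the $E+C+L$ phase was also reported in Refs. [3]. The phase diagram of Ref. [2] comes from finite-size scaling, and its authors leave open a quantitative dynamical characterization of criticality.

The closest analytical result is the static seven-phase model of Wei, Yao and Liu [4]. They locate its MEs by comparing harmonics of the characteristic polynomial of rational approximants, which is a renormalization-group criterion and not a proof of spectral type. Proofs exist for $E$–$L$ edges in Hamiltonians [5] and quantum walks [6], and for $C$–$L$ and $E$–$C$ edges in two separate models [7]. All three spectral types can also coexist at Liouville frequencies, by a different mechanism [8]. A formula for an ME, moreover, does not say whether any states lie on either side of it. An exact count is known at one anomalous edge of a dephased chain [9], but we know of none across a seven-phase landscape.

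Here we prove the spectral types and count the states. Following Lin *et al.* [10] and Ref. [1], we obtain critical states where an extended band overlaps a localized one. The new ingredient is a drive in which every ME sits at an onsite phase of the lattice. The number of levels between two such phases cannot change with the coupling, so the phase diagram can be computed exactly.

**Floquet model.** Each cell $n\in\mathbb Z$ contains two groups of modes, $A$ and $B$. Mode $j$ has an onsite phase $p_j$, and the phases within a group are distinct. Each group carries two real unit vectors $e^\pm$, with $(e_j^+,e_j^-)\ne(0,0)$ for each of its modes. Let $S|n\rangle=|n+1\rangle$ and $Z|n\rangle=e^{2\pi i(x+n\beta)}|n\rangle$. For $\xi,u\in\ell^2(\mathbb Z)$, define the isometry

$$
P(\xi,u)=\tfrac12\big[(1+Z)\xi\otimes e_A^++(1-Z)\xi\otimes e_A^-+(1+S)u\otimes e_B^++(1-S)u\otimes e_B^-\big].
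$$

One driving period is $\mathcal F=U_2U_1$, with

$$
U_1=\sum_{n,j}e^{ip_j}|n,j\rangle\langle n,j|,\qquad
U_2=1-2P(1+i\Gamma)^{-1}P^\dagger,\qquad
\Gamma=\begin{pmatrix}c_A&g\\ g&c_B\end{pmatrix}. \tag{1}
$$

The entries of $\Gamma$ are real and $g\neq0$. The unitary $U_2$ is a product of commuting two-level gates, the $n$th acting within cells $n$ and $n+1$. Like the hopping steps of Ref. [2], it is an onsite unitary conjugated by a shift of one internal state, here $e_B^+-e_B^-$. Throughout, $\beta$ is Diophantine: $\|k\beta\|\ge c|k|^{-\sigma}$ for $k\ne0$, where $\|\cdot\|$ is the distance to $\mathbb Z$. This includes $\beta=(\sqrt5-1)/2$.

Write eigenvalues as $e^{i\omega}$ and define, for each group,

$$
h^\pm(\omega)=c+\sum_j (e_j^\pm)^2\cot\frac{p_j-\omega}{2},\qquad c=c_A\text{ or }c_B. \tag{2}
$$

Put $X=(Z+Z^\dagger)/2$ and $K=(S+S^\dagger)/2$. Away from the onsite phases, the eigenvalue problem is exactly equivalent to $H(\omega)(\xi,u)=0$ (see Appendix), where

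$$
H=\begin{pmatrix}H_A&g\\ g&H_B\end{pmatrix},\quad
H_A=h_A^+\frac{1+X}2+h_A^-\frac{1-X}2,\quad
H_B=h_B^+\frac{1+K}2+h_B^-\frac{1-K}2. \tag{3}
$$

We assume $h^+\not\equiv h^-$ in each group. Eliminating $\xi=-H_Bu/g$ gives

$$
(X-a)(K-b)u=\gamma u, \tag{4}
$$

$$
a=\frac{h_A^-+h_A^+}{h_A^--h_A^+},\qquad b=\frac{h_B^-+h_B^+}{h_B^--h_B^+},\qquad
\gamma=\frac{4g^2}{(h_A^+-h_A^-)(h_B^+-h_B^-)}.
$$

This is a generalized Aubry–André equation [11] with $\omega$-dependent parameters. The factor $X-a$ has IDZs when $|a|<1$, that is, when $h_A^+h_A^-<0$.

Two coincidences would create flat bands at some $\omega$. In the first, $H_A$ and $H_B$ are both scalars with product $g^2$. In the second, one has a pole and the other vanishes. We call the lattice *admissible* if neither occurs.

**Three fundamental transport regimes.** For a normalized initial state, let $p(n,t)$ be the probability in cell $n$ after $t$ cycles, and set

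$$
\bar P(R,T)=\frac1T\sum_{t=0}^{T-1}\sum_{|n|\le R}p(n,t).
$$

**Theorem 1.** *For an admissible lattice and almost every $x$, the spectrum of $\mathcal F$ is*

- *($E$) purely absolutely continuous where $|a|>\max(1,|b|)$;*
- *($C$) purely singular continuous where $|a|<1$ and $|b|<1$;*
- *($L$) pure point, with exponentially decaying eigenstates, where $|b|>\max(1,|a|)$.*

*Suppose these sets cover all but finitely many $\omega$, as they do in the lattices below. Then the spectral weights of any initial state in the three sectors obey*

$$
w_L=\lim_{R\to\infty}\limsup_{T\to\infty}\bar P(R,T),\qquad
w_L+w_C=1-w_E=\lim_{v\downarrow0}\limsup_{T\to\infty}\bar P(vT,T). \tag{5}
$$

*The same formulas hold with $\liminf$.*

The critical weight is thus exactly the probability that leaves every fixed region but stays inside every ballistic cone. In particular, an IDZ cage confines critical states only transiently.

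**Four coexistence phases.** We now choose the parameters so that $|a|<1$ on a prescribed set $\mathcal A=\bigcup_k[l_k,r_k]$, up to finitely many points. The arcs are disjoint, finite in number and listed in increasing order. Let $m_k$ be the midpoint of arc $k$, and choose $q_k$ in the open gap that follows it. The full circle is allowed, as a single arc with $q=r=l+2\pi$. With $s_p=\sin\frac{p-\omega}2$ and $\phi=\frac12\sum_k(q_k-m_k)$, set

$$
h_A^+=\frac1{\sin\phi}\prod_k\frac{s_{q_k}s_{m_k}}{s_{l_k}s_{r_k}},\qquad
h_A^-=\frac1{\sin\phi}\prod_k\frac{s_{q_k}}{s_{m_k}}. \tag{6}
$$

These functions have the form (2). The onsite phases are the endpoints and midpoints of the arcs, $c_A=\cot\phi$, and $(e_j^\pm)^2=\lim_{\omega\to p_j}s_{p_j}h_A^\pm$. Group $B$ is built in the same way from a set $\mathcal B$. We keep each freely chosen $q_k$ off the onsite phases of the other group.

Define a measure $\nu_A$ with a unit atom at each $q_k$ that lies in an open gap. On $\mathcal A$ it has no atoms, and it gives the interval between $\omega\in[l_k,r_k]$ and the nearer endpoint of that arc the mass

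$$
\frac2\pi\arctan\sqrt{-h_A^-(\omega)/h_A^+(\omega)}. \tag{7}
$$

It has no other mass. Define $\nu_B$ likewise. Let $\mathcal N(I)$ be the number of states of $\mathcal F$ per cell with quasienergy in $I$.

**Theorem 2.** *Divide the quasienergy circle into finitely many arcs, at least two. Label them $E$, $C$ or $L$, with different labels on neighboring arcs. Let $\mathcal A$ be the union of the closed $C$ and $L$ arcs, and $\mathcal B$ the union of the closed $C$ and $E$ arcs. For every $g\ne0$ and almost every $x$, the lattice (6) has the following properties.*

1. *On each arc the spectrum is purely of the prescribed type.*
2. *Each arc $I$ contains exactly*
$$\mathcal N(I)=\nu_A(I)+\nu_B(I)>0 \tag{8}$$
*states per cell, independently of $g$ and $\beta$.*
3. *Every one-sided neighborhood of every division point contains a positive number of states per cell. No ME lies in a gap or at the edge of one.*

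Theorem 2 realizes each of the four coexistence phases with at most six modes per cell. For example, take $\mathcal A=[0,4\pi/3]$, $\mathcal B=[2\pi/3,2\pi]$ and $q=m+\pi$. Both groups then have the phases $0,2\pi/3,4\pi/3$, and $c_A=c_B=0$. In each group, $e^-$ is the midpoint mode and $e^+$ is the equal superposition of the other two. The three thirds of the circle are localized, critical and extended, in that order. Each holds exactly one third of the states, at every coupling.

**Phase transitions.** Let $\mathcal A$ and $\mathcal B$ be single arcs, which need not cover the circle. Their half-lengths $(\delta_A,\delta_B)$ are the control parameters, and their centers are a fixed distance $\Delta\in(0,\pi)$ apart.

**Theorem 3.** *For every $g\neq0$ and almost every $x$, the phase of the lattice (6) is as follows. In the last four rows, $0<\delta_A,\delta_B<\pi$.*

| Phase | Parameters |
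|---|---|
| $E$ | $\delta_A=0<\delta_B$ |
| $L$ | $\delta_B=0<\delta_A$ |
| $C$ | $\delta_A=\delta_B=\pi$ |
| $E+L$ | $\delta_A+\delta_B\le\Delta$ |
| $C+L$ | $\delta_A-\delta_B\ge\Delta$ |
| $E+C$ | $\delta_B-\delta_A\ge\Delta$ |
| $E+C+L$ | $\lvert\delta_A-\delta_B\rvert<\Delta<\delta_A+\delta_B$ |

*At $\delta=0$ a group reduces to one mode with $e^+=e^-$. In the last four rows, the number of critical states per cell is $\mathcal N_C=(\nu_A+\nu_B)(\mathcal A\cap\mathcal B)$. At the transition $E+L\to E+C+L$ it sets in as*

$$
\mathcal N_C\sim\frac2\pi\left(\sqrt{\cot\tfrac{\delta_A}2}+\sqrt{\cot\tfrac{\delta_B}2}\right)\sqrt{\delta_A+\delta_B-\Delta}. \tag{9}
$$

In this diagram the pure phases lie on the border. The Appendix also gives a continuous family with four modes per cell, as in Ref. [2], that contains all seven phases with both the modulation and the hopping nonzero.

**Conclusion.** We have proved the seven-phase landscape for an explicit class of Floquet lattices, including the spectral types, the ME positions, the sector populations and a dynamical readout of the sector weights. The results are theoretical and concern the lattices (1), not the particular parameter set of Ref. [2]. "Critical" here means singular continuous with zero Lyapunov exponent, and we make no claim about multifractal exponents. Our pure $C$ phase requires tuning, unlike that of Ref. [4], while each coexistence phase contains an open region of the diagram.

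## Appendix

We derive the effective Hamiltonian, prove Theorem 1 sector by sector, and then count states to obtain Theorems 2 and 3. Call $\omega$ *regular* if it is not an onsite phase and $h^+\ne h^-$ there in both groups. All but finitely many $\omega$ are regular. In estimates, $c$ and $C$ denote positive constants.

**Effective Hamiltonian.** The reduction is a Cayley transform, as in Ref. [12]. The vectors $e^\pm$ are real, and $(1+Z^\dagger)(1-Z)+(1-Z^\dagger)(1+Z)=0$, with the same identity for $S$. Cross terms between $e^+$ and $e^-$ therefore cancel in $P^\dagger MP$ for every function $M$ of $U_1$. In particular $P^\dagger P=1$, so $U_2$ is unitary.

Put $z=e^{i\omega}$ and $y=(\xi,u)=2(1+i\Gamma)^{-1}P^\dagger U_1\psi$, so that $\|y\|\le2\|\psi\|$. The equation $(\mathcal F-z)\psi=f$ becomes

$$
(U_1-z)\psi=Py+f. \tag{A1}
$$

Suppose $\omega$ is not an onsite phase. Solve (A1) for $\psi$, insert it in the definition of $y$, and use $2e^{ip}/(e^{ip}-z)=1-i\cot\frac{p-\omega}2$. The result is

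$$
H(\omega)y=-2iP^\dagger U_1(U_1-z)^{-1}f. \tag{A2}
$$

Conversely, a solution of (A2) gives a solution $\psi$ through (A1). These identities also hold for complex $\omega$ and for sequences that are not square summable.

**Lemma 1.** *In an admissible lattice, any fixed $e^{i\omega}$ is an eigenvalue only for a null set of $x$.*

*Proof.* First suppose $\omega$ is not an onsite phase, so that $H_AH_Bu=g^2u$. If $H_A=0$, then $u=0$. If $H_B$ is scalar, admissibility forces $u=0$ for almost every $x$. Otherwise, for almost every $x$, we have a second-order recursion and the eigenprojection has rank at most two. Its $x$-averaged trace is the same in every cell, and so must vanish.

Now let $\omega=p_j$ with $j$ in group $A$. The $j$th component of $P$ is $P_j=\frac12[(1+Z)e_j^++(1-Z)e_j^-]$. It and its adjoint are injective unless $Z$ has an eigenvalue $\pm1$. Hence (A1) gives $\xi=0$ for almost every $x$. If $\omega$ is also a phase of group $B$, then $u=0$ in the same way. If not, the second row of (A2) remains valid and reads $H_Bu=0$, which gives $u=0$ because $H_B\ne0$. Thus $y=0$, and $\psi$ lives on at most one mode per group. Finally $P^\dagger U_1\psi=0$ gives $\psi=0$. The argument for $j$ in group $B$ is the same. ∎

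We may therefore ignore finitely many $\omega$. The density of states $\mathcal N$, defined as the $x$-averaged trace per cell of the spectral projection, has no atoms.

**Localized states.** We adapt Jitomirskaya's interpolation method [13]. Fix $x$ with $\inf_k(1+|k|)^2\|2x+k\beta\|>0$. This condition has full measure, is invariant under $x\to x+\beta$, and does not involve $\omega$.

**Lemma 2.** *If $|b|>\max(1,|a|)$, every polynomially bounded solution of (4) decays exponentially.*

*Proof.* Write (4) as $J_n(u_{n+1}+u_{n-1})=V_nu_n$, where $J_n=2(X_n-a)$ and $V_n=2bJ_n+4\gamma$. Let $D[i,j]$ be the determinant on $[i,j]$ of the tridiagonal matrix with rows $(-J_n,V_n,-J_n)$. Empty determinants equal 1. Cramer's rule gives, for $i\le n\le j$,

$$
D[i,j]u_n=J_i\cdots J_n\,D[n+1,j]\,u_{i-1}+J_n\cdots J_j\,D[i,n-1]\,u_{j+1}. \tag{A3}
$$

Let $M_k$ be the product of the matrices $\left(\begin{smallmatrix}V_n&-J_nJ_{n-1}\\1&0\end{smallmatrix}\right)$ for $n=k-1,\dots,0$. Its entries are $D[0,k-1]$, $D[0,k-2]$, and $-J_0J_{-1}$ times $D[1,k-1]$ and $D[1,k-2]$. By submultiplicativity, $\Lambda=\lim k^{-1}\ln\sup_x\|M_k\|$ exists and is also the infimum. Writing $D_k=D[0,k-1]$, we obtain

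$$
\sup_x|D_k|\le C_\epsilon e^{k(\Lambda+\epsilon)}\quad\text{for all }k.
$$

Among any three consecutive $k$, one also satisfies $\sup_x|D_k|\ge ce^{k\Lambda}$. Call such $k$ *good*.

Put $\ell_a=\operatorname{arcosh}\max(1,|a|)$ and $\ell_b=\operatorname{arcosh}|b|$. The coefficient of $e^{2\pi ikx}$ in $D_k$ has modulus $\sinh[(k+1)\ell_b]/\sinh\ell_b$. Hence $\Lambda\ge\ell_b>\ell_a$. Also $\int\ln|J_0|\,dx=\ell_a$. Uniform equidistribution, applied to a continuous majorant of $\ln|J_0|$, bounds any product of $k$ consecutive $|J_n|$ by $C_\epsilon e^{k(\ell_a+\epsilon)}$.

Suppose now that $|D[i,i+k-1]|\ge e^{k(\Lambda-\epsilon)}$ and that $n$ lies in this interval, at least $k/5$ from both ends. Then (A3) gives

$$
|u_n|\le Ce^{-k[(\Lambda-\ell_a)/5-2\epsilon]}\big(|u_{i-1}|+|u_{i+k}|\big). \tag{A4}
$$

Fix $\epsilon<(\Lambda-\ell_a)/10$ and shift the origin so that $u_0\ne0$. For large $|n|$, choose a good $k\in[|n|-2,|n|]$. Take $\lfloor k/2\rfloor+1$ consecutive left endpoints $i$ starting at $-\lfloor3k/4\rfloor$, and $\lceil k/2\rceil$ more starting at $n-\lfloor3k/4\rfloor$. Each of these $k+1$ intervals of length $k$ contains $0$ or $n$ at distance at least $k/5$ from its ends.

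Reversing an interval preserves its determinant. Hence $D[i,i+k-1]=\Pi(\cos2\pi\theta_i)$, where $\theta_i=x+(i+\frac{k-1}2)\beta$ and $\Pi$ is a polynomial of degree at most $k$. At the point $\cos2\pi s$, the Lagrange basis polynomials for these nodes have modulus

$$
\prod_{i'\ne i}\frac{|2\sin\pi(s+\theta_{i'})|\,|2\sin\pi(s-\theta_{i'})|}{|2\sin\pi(\theta_i+\theta_{i'})|\,|2\sin\pi(\theta_i-\theta_{i'})|}. \tag{A5}
$$

By the conditions on $\beta$ and $x$, every factor in the denominator exceeds $k^{-C}$. The function $\ln\max(|2\sin\pi s|,k^{-C})$ has mean $o(1)$ and variation $O(\ln k)$. For Diophantine $\beta$, any $m$ consecutive orbit points have discrepancy $O(m^{-\eta})$ for some $\eta>0$. Koksma's inequality bounds the error of their average by the variation times the discrepancy [14]. The sum of this function over at most $k$ consecutive orbit points is therefore $o(k)$, uniformly in the starting point. Omitting one term costs $O(\ln k)$, so (A5) is at most $e^{o(k)}$.

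Since $k$ is good, one of our intervals must have $|D|\ge e^{k(\Lambda-\epsilon)}$. For large $|n|$ it cannot be one of those around $0$, because (A4) would contradict $u_0\neq0$. It is therefore one of those around $n$, and (A4) gives $|u_n|\le e^{-c|n|}$. ∎

Spectrally almost every $\omega$ has a nonzero polynomially bounded generalized eigenstate. This is Schnol's theorem, obtained by differentiating the matrix of spectral measures with respect to $\sum_{n,j}(1+n^2)^{-1}\mu_{n,j}$. By (A1) and Lemma 2, such a state decays exponentially. This proves ($L$).

**Duality.** The next argument follows the duality method of Avila, Jitomirskaya and Marx, and of Han [15].

**Lemma 3.** *Let $2x\notin\mathbb Z+\beta\mathbb Z$ and $\gamma\neq0$. If (4) has a nonzero solution $u\in\ell^2$, then $|b|>1$. If $u$ decays exponentially, then (4) with $a$ and $b$ interchanged has transfer matrices bounded uniformly in length and offset.*

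*Proof.* The function $f(s)=\sum_n[(K-b)u]_ne^{2\pi ins}$ is nonzero, lies in $L^2$, and satisfies

$$
e^{2\pi ix}f(s+\beta)+e^{-2\pi ix}f(s-\beta)=\mathcal V(s)f(s),\qquad
\mathcal V=2a+\frac{2\gamma}{\cos2\pi s-b}. \tag{A6}
$$

Multiply by $\overline{f(s)}$ and take imaginary parts. This shows that $W=\operatorname{Im}[e^{2\pi ix}f(s+\beta)\overline{f(s)}]$ is invariant under $s\to s+\beta$, hence constant. The vector $\Phi(s)=(e^{2\pi ix}f(s+\beta),f(s))$ obeys

$$
\Phi(s+\beta)=e^{-2\pi ix}\begin{pmatrix}\mathcal V(s+\beta)&-1\\1&0\end{pmatrix}\Phi(s),
$$

so it is nonzero almost everywhere. If $W=0$, then $\Phi=\chi\bar\Phi$ with $|\chi|=1$ and $\chi(s+\beta)=e^{-4\pi ix}\chi(s)$. Fourier expansion then gives $2x\in\mathbb Z+\beta\mathbb Z$, which is excluded. Thus $W\ne0$.

Next multiply (A6) by $\overline{e^{2\pi ix}f(s+\beta)}$ and take imaginary parts. This gives $|W\mathcal V(s)|\le|f(s-\beta)f(s+\beta)|$. Hence $\mathcal V$ is integrable, which requires $|b|>1$.

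If $u$ decays exponentially, the matrix $(\Phi,\bar\Phi)$ is continuous and has determinant $2iW$. It conjugates the displayed transfer matrix to a constant unitary matrix. ∎

**Extended states.** Let $I$ be an arc of regular points with $|a|>\max(1,|b|)$. Let $I_0\subset I$ be the Borel set on which the transfer matrices of (4) are uniformly bounded.

The substitution $(Z,S)\to(S,Z^\dagger)$ preserves the relation $ZS=e^{2\pi i\beta}SZ$. It also preserves the averaged trace per cell of $Z^jS^k$, which is $\delta_{j0}\delta_{k0}$. It therefore produces a dual lattice with the same $\mathcal N$, in which $a$ and $b$ are interchanged. For almost every offset, the dual lattice is localized on $I$ by Lemma 2, and its eigenphases there lie in $I_0$ by Lemma 3. Hence $\mathcal N(I\setminus I_0)=0$, and $I\setminus I_0$ carries no spectral weight of $\mathcal F$ for almost every $x$.

It remains to show that $I_0$ carries no singular weight, as in the Schrödinger case [16]. Fix $\omega\in I_0$ and a basis vector $f$, say in cell 0. Put $z=e^{i\omega-\epsilon}$ and $\psi=(\mathcal F-z)^{-1}f$. By (A2), for $n\notin\{-1,0\}$ the sequence $u$ obeys the recursion (4) with coefficients perturbed by $O(\epsilon)$. Its transfer matrices and their inverses therefore stay bounded for $1/\epsilon$ steps. With $r^2=\sum_{n=-2}^1|u_n|^2$, this gives $\|\psi\|^2\ge cr^2/\epsilon$.

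The second row of (A2) gives $|\xi_0|\le C(1+r)$, and (A1) then gives $|\langle f,\psi\rangle|\le C(1+r)$. The Poisson integral of the spectral measure of $f$ is $(1-|z|^2)\|\psi\|^2$, and it satisfies

$$
cr^2\le(1-|z|^2)\|\psi\|^2=1+2\operatorname{Re}\big(z\langle f,\psi\rangle\big)\le C(1+r).
$$

Thus $r$ and the Poisson integral stay bounded as $\epsilon\downarrow0$. The singular part of a measure is carried by the points where this integral diverges. This proves ($E$).

**Critical states and dynamics.** Modified position operators were used for walks with sparse reflectors in Ref. [17]. Here the reflectors move with $\omega$, so we work in narrow spectral windows.

**Lemma 4.** *Let $\psi$ lie in the spectral subspace of the regular points with $|a|<1$. For every $v>0$, $\sum_{|n|>vt}p(n,t)\to0$.*

*Proof.* Fix a compact set of such points. All constants below are uniform on it. First let $\psi$ have spectral support within $\eta$ of a point $\omega$ of this set. At every time, (A2) gives $\|H_A\xi+gu\|\le C\eta\|\psi\|$. With $\rho_n=(|X_n-a|+\eta)^{-1}$, it follows that $\|\rho u\|\le C\|\psi\|$.

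Only the $n$th gate moves probability across the bond $(n,n+1)$. It changes the state in cell $n+1$ by a vector of norm at most $|u_n|$. The current $j_n$ across this bond therefore obeys $|j_n|\le2|u_n|\sqrt{p(n+1,t)}+|u_n|^2$. By Cauchy–Schwarz,

$$
\sum_n\rho_n|j_n|\le C\|\psi\|^2. \tag{A7}
$$

Because $|a|<1$, the mean $\bar\rho$ of $\rho_n$ is at least $c\ln(1/\eta)$. Define $Y_0=0$ and $Y_{n+1}-Y_n=\rho_n/\bar\rho$, so that $Y_n/n\to1$. Let $G(s)=\min(|s|,1)$.

For fixed $t$, (A7) shows that one cycle changes the expectation of $G(Y_n/t)$ by at most $C\|\psi\|^2/(\bar\rho t)$. Its initial expectation tends to zero as $t\to\infty$, and so does $\sup_n|G(Y_n/t)-G(n/t)|$. Summing over $t$ cycles gives

$$
\limsup_{t\to\infty}\sum_nG(n/t)\,p(n,t)\le\frac{C\|\psi\|^2}{\ln(1/\eta)}. \tag{A8}
$$

Any state with spectral support in the compact set is a norm limit of finite sums of such states with disjoint compact spectral supports. Since $\|[G(n/t),\mathcal F]\|=O(1/t)$, the operator $G(n/t)$ commutes asymptotically with every continuous function of $\mathcal F$. Cross terms between the summands therefore vanish, and (A8) holds for the whole state. Let $\eta\to0$, and then exhaust the region by compact sets. ∎

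We combine this with three standard facts [18].

1. A pure point state stays in a fixed region at all times, up to arbitrarily small error.
2. A state with continuous spectral measure has $\bar P(R,T)\to0$ for fixed $R$, by Wiener's theorem.
3. An absolutely continuous state has $\lim_{v\downarrow0}\limsup_T\bar P(vT,T)=0$. For bounded spectral density, Parseval's identity gives $\sum_tp(n,t)\le C$ uniformly in $n$, and such states are dense.

Fact 3 and Lemma 4 exclude absolutely continuous spectrum where $|a|<1$. Lemma 3 excludes eigenvalues where $|b|<1$. This proves ($C$).

Now decompose the initial state into its three sectors. Facts 1 and 2 give the first formula in (5). Facts 1 and 3 and Lemma 4 give the second. Cross terms are controlled by Cauchy–Schwarz. This completes the proof of Theorem 1.

The Lyapunov exponent of (4) lies between $0$ and $\Lambda-\ell_a$. The proof of Lemma 2 uses its hypothesis only to obtain $\Lambda>\ell_a$. Since the critical sector has no eigenvalues, the exponent vanishes at spectrally almost every point of it.

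**Construction from prescribed arcs.** Each function in (6) is rational in $e^{i\omega}$ and real on the circle. Its zeros and poles are simple and alternate, so all its residues in $\omega$ have the same sign. We have $0<\phi<\pi$, and both functions tend to $e^{i\phi}/\sin\phi=\cot\phi+i$ as $\omega\to i\infty$. Their partial fractions therefore have the form (2), with positive coefficients that sum to one.

The product $s_{l_k}s_{r_k}$ is negative exactly inside arc $k$. Hence $h_A^+h_A^-$ is negative on $\mathcal A$ and positive off it, apart from finitely many points.

The lattices of Theorems 2 and 3 are admissible. A block $H_A$ or $H_B$ vanishes only at one of its freely chosen points $q_k$, and these avoid the poles of the other block. If $\mathcal A\cup\mathcal B$ is the circle, the two blocks are never scalar together. For a single arc of positive length, the block is scalar only where it vanishes.

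At $g=0$, the levels of group $A$ solve

$$
h_A^+\cos^2\pi s+h_A^-\sin^2\pi s=0,
$$

with $s$ uniformly distributed. Every $q_k$ in an open gap is a solution for all $s$. The other solutions satisfy $\cot^2\pi s=-h_A^-/h_A^+$. Since both $h_A^\pm$ increase between their poles, this ratio runs strictly monotonically from $0$ at each endpoint to $\infty$ at the midpoint. The uncoupled density of states is therefore $\nu_A$, and it is positive on every open subarc of $\mathcal A$. The same holds for group $B$.

**Pinning and state counting.** Place the lattice on a ring of $N$ cells. Choose the offset and a boundary twist so that neither $Z$ nor $S$ has an eigenvalue $\pm1$. Equations (A1) and (A2) are unchanged.

Let $\iota(M)$ be the number of positive eigenvalues of a Hermitian matrix $M$. Between onsite phases, $dH/d\omega\ge1/2$, and the multiplicity of a level is $\dim\ker H$. An open arc $(\omega_1,\omega_2)$ containing no onsite phase therefore holds

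$$
\iota(H(\omega_2-0))-\iota(H(\omega_1+0)) \tag{A9}
$$

levels.

Let $p=p_j$ be a phase of group $A$. Near $p$ we have $H_A=\cot\frac{p-\omega}2\,P_j^\dagger P_j+O(1)$, with $P_j^\dagger P_j>0$. Thus $H_A^{-1}\to0$, and it is positive definite for $\omega\uparrow p$ and negative definite for $\omega\downarrow p$. The Schur complement formula gives

$$
\iota(H)=\iota(H_A)+\iota(H_B-g^2H_A^{-1}).
$$

If $p$ is not a phase of group $B$, then $H_B$ and $H_B-g^2H_A^{-1}$ both approach $H_B(p)$. They do so strictly from below for $\omega\uparrow p$, and strictly from above for $\omega\downarrow p$. If $p$ is a phase of group $B$, both are definite with the same sign. In either case,

$$
\iota(H(p\pm0))=\iota(H_A(p\pm0))+\iota(H_B(p\pm0)). \tag{A10}
$$

The same holds at the phases of group $B$. By (A9), the number of levels between consecutive onsite phases is exactly independent of $g$.

As $N\to\infty$, the level distribution per cell converges weakly to $\mathcal N$, because its moments converge by equidistribution. Since $\mathcal N$ has no atoms, Eq. (8) holds, with right side possibly zero, for every arc whose endpoints are onsite phases. The arcs of Theorem 2 are of this kind, and each lies in $\mathcal A$ or $\mathcal B$, so its count is positive. By ergodicity, an arc with $\mathcal N>0$ has a nonzero spectral projection for almost every $x$. Together with Theorem 1, this proves parts 1 and 2.

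For part 3, Cauchy interlacing gives $\iota(H_B)\le\iota(H)\le N+\iota(H_B)$. At a phase $p$ of group $A$, we have $\iota(H_A(p-0))=N$ and $\iota(H_A(p+0))=0$. Inserting these facts in (A9) and (A10) yields

$$
\mathcal N(I)\ge\nu_B(I)
$$

for every sufficiently short open arc $I$ with endpoint $p$, on either side. Likewise $\mathcal N(I)\ge\nu_A(I)$ next to a phase of group $B$. There are three cases.

- An $E$–$C$ edge is a phase of group $A$, and both its sides lie in $\mathcal B$.
- A $C$–$L$ edge is a phase of group $B$, and both its sides lie in $\mathcal A$.
- An $E$–$L$ edge is a phase of both groups, with one side in each set.

In each case both lower bounds are positive. This proves Theorem 2.

**Phase diagram.** For a single arc with center $m$ and half-length $\delta$, put $\zeta(\omega)=\sin\frac{\omega-m}2/\sin\frac\delta2$. Then

$$
a=1-2\zeta_A^2,\qquad b=1-2\zeta_B^2,
$$

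and the mass (7) equals $\frac2\pi\arccos|\zeta|$.

By Theorem 1, the sets $\mathcal B\setminus\mathcal A$, $\mathcal A\cap\mathcal B$ and $\mathcal A\setminus\mathcal B$ are of types $E$, $C$ and $L$. Their endpoints are onsite phases, so by (8) each contains spectrum exactly when it has positive length. Outside $\mathcal A\cup\mathcal B$ only $E$ and $L$ can occur, according to the sign of $\zeta_A^2-\zeta_B^2$. This is a nonzero trigonometric polynomial of degree one, so it has at most two zeros. The rows $E+L$ and $E+C+L$ follow.

If $\mathcal A$ lies strictly inside $\mathcal B$, the polynomial is negative at the ends of $\mathcal A$ and positive at the ends of $\mathcal B$. Both zeros then lie in $\mathcal B$, so the exterior is of type $E$. By continuity, the polynomial remains nonnegative on the exterior when the arcs share an endpoint. This proves the row $E+C$, and the row $C+L$ is symmetric.

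If both arcs are the full circle, Theorem 1 gives $C$. If $\delta_B=0$, the cells decouple, which gives $L$. If $\delta_A=0$, the lattice is periodic. The proof of Lemma 1 still applies and excludes flat bands, which gives $E$.

Finally, an end segment of length $\epsilon$ has mass

$$
\frac2\pi\arccos\frac{\sin[(\delta-\epsilon)/2]}{\sin(\delta/2)}\sim\frac2\pi\sqrt{\epsilon\cot(\delta/2)}.
$$

Adding the two groups, with $\epsilon=\delta_A+\delta_B-\Delta$, gives (9). This proves Theorem 3.

**A four-mode family.** Give group $A$ the phases $0,\pi$ and group $B$ the phases $\Delta,\Delta+\pi$. Set $c_A=c_B=0$, and in each group take $e^\pm=(\sqrt{1\pm\lambda},\sqrt{1\mp\lambda})/\sqrt2$ with $0<\lambda\le1$. Then

$$
H_A=-\frac{\cos\omega+\lambda_AX}{\sin\omega},\qquad
H_B=-\frac{\cos(\omega-\Delta)+\lambda_BK}{\sin(\omega-\Delta)}.
$$

Neither block is ever scalar, so the lattice is admissible.

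Take $\Delta=0$. For $\lambda_A=\lambda_B=1$ the phase is $C$. For $\lambda_B=1$ and $\lambda_A<g^2/(2+g^2)$, wherever $|a|\le1$ we have

$$
\|H_A\|\|H_B\|\le\frac{2\lambda_A}{1-\lambda_A}<g^2.
$$

There $H$ is invertible and $\mathcal F$ has no spectrum, so the phase is $E$. Interchanging $\lambda_A$ and $\lambda_B$ gives $L$.

At $g=0$ the spectrum contains the sets $|a|<1$ and $|b|<1$. Since $\mathcal F$ is norm continuous in $g$, any fixed open arc in these sets still contains spectrum for small $g$. With $\Delta=\pi/2$ and small $g\neq0$, the values $(\lambda_A,\lambda_B)=(\frac12,\frac12)$, $(1,\frac12)$, $(\frac12,1)$ and $(\frac9{10},\frac9{10})$ therefore give $E+L$, $C+L$, $E+C$ and $E+C+L$.
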